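\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\theorembodyfont{\rm}
\newtheorem{ex}{Example}
\def\qed{{\hfill $\square$}\medskip}
\def\iH{\mathcal H}
\def\iK{\mathcal K}
\def\iE{\mathcal E}
\def\iN{\mathcal N}
\def\iR{\mathcal R}
\def\iQ{\mathcal Q}
\def\bbbc{{\mathbb C}}
\def\im{\mathrm{i}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\begin{document}
\ \vskip 1cm
\centerline{\LARGE Splitting of approximate quantum Markov chains}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\begin{quote}
The middle system $B$ of a quantum Markov chain $A-B-C$ can be split into two
systems, one carrying all its correlation with $A$ and the other all its
correlation with $C$. We determine the stability of this property. Every
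tripartite state can be split with infidelity at most
$4\sqrt{I(A:C|B)\,S(B)}$, whatever the dimensions are, and this order is
optimal. The threshold $I(A:C|B)\approx 1/S(B)$ is reached already when $A$ and
$C$ are qubits. Consequently the structure theorem of Hayden, Jozsa, Petz and
Winter has no approximate version which is uniform in $B$, even if arbitrary
encoding and decoding channels are allowed on $B$. This answers in the negative
a question of Ibinson, Linden and Winter.
\end{quote}

\begin{quote}
MSC: 81P45, 46L53, 94A17.
\end{quote}

\begin{quote}
{\it Key words: Quantum Markov chain, conditional mutual information,
factorization, recovery map, almost commuting matrices}
\end{quote}
\bigskip

\section{Introduction and preliminaries}

A quantum system composed of three parts is described by a density matrix
$\rho$ on $\iH_A\otimes\iH_B\otimes\iH_C$. The correlation of the outer parts
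which does not pass through the middle one is measured by the {\bf conditional
mutual information}
$$
I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC),
$$
where $S$ is the von Neumann entropy. This quantity is non-negative \cite{LR}
and $\rho$ is called a {\bf Markov chain} when it vanishes. By the theorem of
Hayden, Jozsa, Petz and Winter \cite{HJPW}, the Markov chains are the states
which admit a {\bf factorization}
\begin{equation}\label{E:hjpw}
\iH_B=\bigoplus_j \iH_{L_j}\otimes\iH_{R_j},\qquad
\rho=\bigoplus_j q_j\,\rho_{AL_j}\otimes\rho_{R_jC}\,.
\end{equation}
So $B$ consists of a part attached to $A$, a part attached to $C$ and a
classical label.

In applications $I(A:C|B)$ is small rather than zero. It is then still possible
to recover $\rho$ approximately from $\rho_{AB}$ by acting on $B$, as Fawzi and
Renner proved \cite{FR}. Much less is known about the factorization. Ibinson,
Linden and Winter \cite{ILW} showed that the relative entropy distance
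$\Delta(\rho)$ from the Markov chains can be much larger than $I(A:C|B)$, and
they asked whether there is a bound
\begin{equation}\label{E:ilw}
\Delta(\rho)\le f\big(I(A:C|B)\big)\log (d_Ad_C),\qquad f(0+)=0,
\end{equation}
which involves the dimensions of $A$ and $C$ but not that of $B$. The
antisymmetric states \cite{CSW} show that some dependence on dimension is needed
for the trace distance too. Their obstruction is entanglement between large
systems $A$ and $C$, and it disappears when $d_A$ and $d_C$ are fixed \cite{LW}.
A bound depending on all three dimensions is given in \cite{SBD}. One may also
hope that (\ref{E:hjpw}) becomes stable if $B$ can be encoded into another
system; Kitaev \cite{Kit} proved a dimension-free theorem of this kind for
channels which are almost idempotent in the completely bounded norm.

We study the operational content of (\ref{E:hjpw}), namely that $B$ can be shared
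between two receivers so that the first one gets the correlation with $A$ and
the second one the correlation with $C$. The least error $s(\rho)$ of this task
turns out to satisfy
$$
s(\rho)\le 4\sqrt{I(A:C|B)\,S(B)}\,,
$$
and the right hand side cannot be improved by more than a constant factor.

The remainder of this section contains the definitions and two examples. The
upper bound is proved in Section 2. Section 3 connects the problem to almost
commuting unitaries; there we use the matrices of Ioana \cite{Io1}, which were
recently applied to the local lifting property \cite{Io2}, see also
\cite{Ma,Roy}. In Section 4 we show that the upper bound is optimal and that
(\ref{E:ilw}) fails, even with encoding. The standard results that we quote are
stated in the Appendix.

All Hilbert spaces are finite dimensional and logarithms are natural. A {\bf
channel} is a completely positive trace preserving map. Identity operators and
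identity channels on the remaining tensor factors are not written. We denote by
$\|\cdot\|_p$ the Schatten norms and by
$F(\rho,\omega)=\|\rho^{1/2}\omega^{1/2}\|_1$ the {\bf fidelity}.

Let $\Lambda:B(\iH_B)\to B(\iH_B\otimes\iH_B)$ be a channel and let
$\Lambda_1,\Lambda_2$ be the channels on $B$ obtained by keeping only the first
or only the second output. The {\bf splitting error} of $\rho$ is
\begin{equation}\label{E:s}
s(\rho):=\min_\Lambda\Big\{\big[1-F(\rho_{AB},\Lambda_1(\rho_{AB}))\big]
+\big[1-F(\rho_{BC},\Lambda_2(\rho_{BC}))\big]\Big\}.
\end{equation}
The minimum exists by compactness, and it is a continuous function of $\rho$.

\begin{ex}\label{X:markov}
If $B$ is classical, then it can be copied and $s(\rho)=0$. The same conclusion
holds for a quantum Markov chain. We measure the label $j$ in (\ref{E:hjpw}). The
first output is $L_j$ together with a new system in the state $\rho_{R_j}$, and
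the second output is $R_j$ together with a new system in the state $\rho_{L_j}$.
\qed
\end{ex}

\begin{ex}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and consider the state
$$
\rho=\tfrac18\big(1+\tfrac12\,\sigma_3\otimes\sigma_3\otimes 1
+\tfrac12\,1\otimes\sigma_1\otimes\sigma_3\big)
$$
of three qubits. If $s(\rho)$ were $0$, then $\Lambda_1$ would fix the
eigenstates of $\sigma_3$ and $\Lambda_2$ those of $\sigma_1$. This would give a
joint measurement of $\sigma_1$ and $\sigma_3$. Hence $s(\rho)>0$. \qed
\end{ex}

We say that $\rho$ is {\bf $\delta$-equivalent} to a state $\mu$ of $AB'C$ if
there are channels $\Phi$ from $B$ to $B'$ and $\Psi$ from $B'$ to $B$ with
$$
\|\Phi(\rho)-\mu\|_1\le\delta,\qquad \|\Psi(\mu)-\rho\|_1\le\delta .
$$
The system $B'$ is arbitrary, so this is much weaker than closeness in norm.

\begin{lemma}\label{L:equiv}
If $\rho$ is $\delta$-equivalent to a Markov chain, then $s(\rho)\le2\delta$.
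\end{lemma}

{\it Proof:} Let $\Lambda'$ split the Markov chain $\mu$ without error and put
$\Lambda=(\Psi\otimes\Psi)\circ\Lambda'\circ\Phi$. Then
$\|\Lambda_1(\rho_{AB})-\rho_{AB}\|_1\le2\delta$ and
$\|\Lambda_2(\rho_{BC})-\rho_{BC}\|_1\le2\delta$. Now use (\ref{E:fvdg}) from the
Appendix. \qed

\section{The splitting theorem}

\begin{thm}\label{T:upper}
For every state $\rho$ on $\iH_A\otimes\iH_B\otimes\iH_C$,
$$
s(\rho)\le 4\sqrt{I(A:C|B)\,S(B)}\,.
$$
\end{thm}

The idea is to produce a copy of $A$ from $B$ again and again, and to hand over
everything that is produced to the first receiver. An entropy increment argument,
of the kind used for random walks on groups \cite{KV}, shows that after about $m$
steps this receiver has the correlation with $A$ up to an error $S(B)/m$. What
remains goes to the second receiver. Iterated recovery maps appear in \cite{LW},
where the disturbance is estimated by the triangle inequality. That would give
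the infidelity $m^2I(A:C|B)$, while we need $m\,I(A:C|B)$. To get it we pass to a
positive operator on a Hilbert space and come back by complex interpolation.
Interpolation was brought into the theory of recovery maps in \cite{Wil,JRSWW}.

By continuity we may assume that $\rho$ is invertible. In this section we write
$$
I=I(A:C|B),\qquad \sigma=\rho_B,\qquad \eta=\rho_{BC}^{1/2},\qquad
U_t(x)=\sigma^{\im t}x\,\sigma^{-\im t},\qquad \eta_t=U_t(\eta).
$$
For a state $\omega$ of $AB$ with marginal $\sigma$, the {\bf recovery map} of
Petz \cite{Petz} is the channel
$x\mapsto\omega^{1/2}\sigma^{-1/2}x\,\sigma^{-1/2}\omega^{1/2}$ from $B$ to $AB$.
It sends $\sigma$ to $\omega$. Discarding $A$ we obtain a channel on $B$,
$$
\iE_\omega(x):=\Tr_A\,\omega^{1/2}\sigma^{-1/2}x\,\sigma^{-1/2}\omega^{1/2},
$$
which fixes $\sigma$. To any channel $\Phi$ on $B$ with $\Phi(\sigma)=\sigma$ we
associate the operator
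$$
T_\Phi(x):=\sigma^{-1/4}\,\Phi\big(\sigma^{1/4}x\,\sigma^{1/4}\big)\,\sigma^{-1/4}
$$
on the space $B(\iH_B\otimes\iH_C)$ with the Hilbert--Schmidt inner product.
The map $\Phi\mapsto T_\Phi$ is affine and multiplicative. For
$\Phi=\iE_{\rho_{AB}}$ we have $T_\Phi=W^*W$, where
$$
W(x):=\rho_{AB}^{1/4}\sigma^{-1/4}x\,\sigma^{-1/4}\rho_{AB}^{1/4}
\in B(\iH_A\otimes\iH_B\otimes\iH_C).
$$
The proof of the theorem rests on three lemmas.

\begin{lemma}\label{L:energy}
For every real $t$,
$$
\|W(\eta_t)\|_2^2\ge 1-\frac4\pi\,e^{4\pi|t|}\,I .
$$
\end{lemma}

{\it Proof:} Let $G(a)=\rho_{AB}^a\,\sigma^{-a}\rho_{BC}^a$ on the strip
$0\le\re a\le1/2$. If $\re a=0$, then $G(a)$ is unitary. If $\re a=1/2$, then
tracing out $A$ and $C$ first we get
$$
\|G(a)\|_2^2=\Tr\rho_{AB}\,\sigma^{-a}\rho_{BC}\,\sigma^{-\bar a}
=\Tr\sigma\,\sigma^{-a}\sigma\,\sigma^{-\bar a}=1 .
$$
The three lines theorem for Schatten norms gives $\|G(a)\|_{1/\re a}\le1$ in the
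whole strip. By H\"older's inequality, the entire function
$$
g(a,b):=\Tr\rho^{1-a-b}\,G(a)\,G(\bar b)^*
=\Tr\rho^{1-a-b}\rho_{AB}^a\,\sigma^{-a}\rho_{BC}^{a+b}\,\sigma^{-b}\rho_{AB}^b
$$
satisfies $|g(a,b)|\le1$ when $a$ and $b$ are in the strip. Therefore
$u:=1-\re g$ is non-negative there. It is harmonic in each variable and also
along the diagonal $a=b$. We have $g(0,0)=1$ and
$$
\frac{d}{dx}g(x,x)\Big|_{x=0}
=2\Tr\rho\,(\log\rho_{AB}+\log\rho_{BC}-\log\sigma-\log\rho)=-2I .
$$

The function $a\mapsto\tan\pi(a-\frac14)$ maps the open strip conformally onto
the unit disc. So for a non-negative harmonic function $\varphi$ on the strip,
Harnack's inequality reads
$$
\varphi(x)\ge\tan(\pi x)\,\varphi(\tfrac14)\quad(0<x<\tfrac14),\qquad
\varphi(\tfrac14+\im t)\le e^{2\pi|t|}\varphi(\tfrac14).
$$
We apply the first inequality to $\varphi(a)=u(a,a)$, divide by $x$ and let
$x\to0$. This gives $u(\frac14,\frac14)\le2I/\pi$. The second inequality, applied
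once in each variable, yields
$$
u\big(\tfrac14-\im t,\tfrac14+\im t\big)\le\frac2\pi\,e^{4\pi|t|}\,I .
$$
On the other hand,
$$
\big|g\big(\tfrac14-\im t,\tfrac14+\im t\big)\big|
=\big|\Tr\rho^{1/2}\rho_{AB}^{-\im t}\,W(\eta_t)\,\rho_{AB}^{\im t}\big|
\le\|W(\eta_t)\|_2 .
$$
The claim follows from $y^2\ge1-2(1-y)$. \qed

The next lemma leads back from the operator $T_\Phi$ to the channel $\Phi$. It
uses the probability density $p(t)=2/\cosh(2\pi t)$ on the real line.

\begin{lemma}\label{L:fidelity}
If $\Phi$ is a channel on $B$ with $\Phi(\sigma)=\sigma$, then
$$
\int F\big(\eta_t^2,\Phi(\eta_t^2)\big)\,p(t)\,dt\ \ge\
|\langle\eta,T_\Phi\eta\rangle| .
$$
\end{lemma}

{\it Proof:} The entire function
$$
h(z):=\Tr\eta\,\sigma^{-z}\,\Phi\big(\sigma^{z}\eta\,\sigma^{1/2-z}\big)\,
\sigma^{z-1/2}
$$
is bounded on the strip $0\le\re z\le1/2$ and
$h(\frac14)=\langle\eta,T_\Phi\eta\rangle$. If $\Phi(x)=\sum_jK_jxK_j^*$, then
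$$
h(\im t)=\Tr\eta_t\,\Phi\big(\eta_t\sigma^{1/2}\big)\sigma^{-1/2}
=\sum_j\Tr Y_j^*X_j,
$$
where $X_j=K_j\eta_t$ and $Y_j=\eta_t\,\sigma^{-1/2}K_j\sigma^{1/2}$. We have
$\sum_jX_jX_j^*=\Phi(\eta_t^2)$, and $\sum_jY_jY_j^*=\eta_t^2$ because
$\Phi(\sigma)=\sigma$. Uhlmann's inequality (\ref{E:uhl}) gives
$|h(\im t)|\le F(\eta_t^2,\Phi(\eta_t^2))$. Moreover,
$$
h(\tfrac12+\im t)=\Tr\eta_t\,\sigma^{-1/2}\Phi\big(\sigma^{1/2}\eta_t\big)
=\overline{h(\im t)} .
$$
It remains to use the Poisson formula of the strip,
$$
h(\tfrac14)=\int\frac{h(\im t)+h(\frac12+\im t)}{\cosh(2\pi t)}\,dt\,.
$$
\qed

Now we turn to the first receiver. Let $\phi_{RB}$ be a purification of
$\sigma$. For a channel $\Phi$ from $B$ to a system $M$, let $J(\Phi)$ be the
mutual information $I(R:M)$ in the state $\Phi(\phi_{RB})$. It does not depend on
the choice of the purification. It is convex in $\Phi$, since conditional entropy
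is concave, and $0\le J(\Phi)\le2S(B)$.

\begin{lemma}\label{L:increment}
Let $V:\iH_B\to\iH_L\otimes\iH_M$ be an isometry and put
$\Phi(x)=\Tr_LVxV^*$ and $\Phi^c(x)=\Tr_MVxV^*$. If $\omega$ is a state of $AB$
with marginal $\sigma$, then there is a channel $\iR$ from $L$ to $B$ such that
$$
1-F\big(\omega,\iR\circ\Phi^c(\omega)\big)\le
\tfrac12\big(J(\Phi)-J(\Phi\circ\iE_\omega)\big).
$$
\end{lemma}

{\it Proof:} Apply to $\phi_{RB}$ an isometric dilation of the recovery map of
$\omega$, with environment $E$. We obtain a pure state of $REAB$. Its marginal on
$AB$ is $\omega$, its marginal on $RB$ is $\iE_\omega(\phi_{RB})$, and it is
again a purification of $\sigma$. Next apply $V$. In the resulting pure state of
$REALM$,
$$
J(\Phi)-J(\Phi\circ\iE_\omega)=I(REA:M)-I(R:M)\ge I(A:M|RE)=I(A:M|L).
$$
The inequality is strong subadditivity and the last equality holds by purity. By
the Fawzi--Renner theorem, a channel from $L$ to $LM$ recovers $V\omega V^*$ from
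$\Phi^c(\omega)$ with infidelity at most $\frac12I(A:M|L)$. We compose it with a
channel which inverts $V$. \qed

{\it Proof of Theorem \ref{T:upper}:} Let $\omega_t=U_t(\rho_{AB})$, so that
$\iE_{\omega_t}=U_t\circ\iE_{\rho_{AB}}\circ U_{-t}$. Let $\nu$ be the uniform
distribution on the interval $|t|\le1/(4\pi)$ and put
$$
\iN:=\int\iE_{\omega_t}\,d\nu(t).
$$
This channel fixes $\sigma$.

Fix an integer $k\ge0$ and a real $t$. Take an isometric dilation $V$ of
$\Phi=\iN^k$, so $M=B$, and take the channel $\iR$ given by Lemma
\ref{L:increment} for $\omega_t$. The channel
$$
\Lambda(x):=\big((U_{-t}\circ\iR)\otimes U_{-t}\big)\big(V\,U_t(x)\,V^*\big)
$$
is admissible in (\ref{E:s}) and it shows that
\begin{equation}\label{E:two}
s(\rho)\le\tfrac12\big[J(\iN^k)-J(\iN^k\circ\iE_{\omega_t})\big]
+\big[1-F\big(\eta_t^2,\iN^k(\eta_t^2)\big)\big].
\end{equation}
We integrate this with respect to $\nu$. By the convexity of $J$, the first term
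gives at most $\frac12[J(\iN^k)-J(\iN^{k+1})]$.

For the second term observe that $T_\iN=\int U_tW^*WU_{-t}\,d\nu(t)$ is a positive
operator and $\eta$ is a unit vector. By Lemma \ref{L:energy},
$$
\langle\eta,T_\iN\eta\rangle=\int\|W(\eta_{-t})\|_2^2\,d\nu(t)
\ge1-\frac4\pi(e-1)\,I .
$$
Jensen's inequality for the spectral measure of $T_\iN$ gives
$$
\langle\eta,T_\iN^k\eta\rangle\ge\langle\eta,T_\iN\eta\rangle^k
\ge1-\frac4\pi(e-1)\,kI .
$$
The density of $\nu$ is at most $\pi\cosh(\frac12)\,p(t)$. So Lemma
\ref{L:fidelity} implies
$$
\int\big[1-F\big(\eta_t^2,\iN^k(\eta_t^2)\big)\big]\,d\nu(t)
\le4(e-1)\cosh(\tfrac12)\,kI\le8kI .
$$
Thus $s(\rho)\le\frac12[J(\iN^k)-J(\iN^{k+1})]+8kI$ for every $k$. In the
average over $k=0,\dots,m-1$ the first terms telescope and we arrive at
$$
s(\rho)\le\frac{S(B)}m+4(m-1)I\qquad(m=1,2,\dots).
$$
If $I$ and $S(B)$ are positive, choose $m=\lceil\frac12\sqrt{S(B)/I}\,\rceil$;
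then each term is at most $2\sqrt{I\,S(B)}$. If $S(B)=0$ choose $m=1$, and if
$I=0$ let $m\to\infty$. \qed

{\it Remark.} If $B$ is a region of a spin system, then $S(B)$ is at most
proportional to the number of its sites. Hence $B$ can be split as soon as
$I(A:C|B)$ is small compared with the inverse volume of $B$. The sizes of $A$ and
$C$ do not enter.

\section{Almost commuting unitaries}

Let $\tau$ denote the normalized trace on any matrix algebra. For an operator $T$
defined on $\iH$ we put $\|T\|_\tau=\tau(T^*T)^{1/2}$. Given an isometry
$V:\iH\to\iK_1\otimes\iK_2$ and a unitary $x$ on $\iH$, let
$$
\delta_j(x):=\min\big\{\|x'V-Vx\|_\tau:\ x'\mbox{ is a unitary on }\iK_j\big\}
\qquad(j=1,2).
$$
For two families of unitaries $u_1,\dots,u_4$ and $v_1,\dots,v_4$ on $\iH$ we set
$$
\eps(u,v):=\max_{p,q}\|[u_p,v_q]\|_\tau,\qquad
\gamma(u,v):=\inf_V\,\max_p\,\max\{\delta_1(u_p),\delta_2(v_p)\},
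$$
where $\iK_1$ and $\iK_2$ vary with $V$. The number $\gamma(u,v)$ is small when
the families can be moved to different tensor factors. First we translate such
families into a state.

\begin{prop}\label{P:state}
There is an absolute constant $\kappa_1$ with the following property. For any two
families $u,v$ on $\iH$ there is a state $\rho$ with $d_A=d_C=2$ and
$d_B=25\dim\iH$ such that
$$
I(A:C|B)\le\frac{\eps(u,v)^2}{32},\qquad
\gamma(u,v)^2\le\kappa_1\big(\sqrt{s(\rho)}+\eps(u,v)\big).
$$
\end{prop}

{\it Proof:} Write $\eps=\eps(u,v)$ and let
$\iH_B=\bbbc^5\otimes\bbbc^5\otimes\iH$. With the matrix units $e_{pq}$,
$0\le p,q\le4$, of the first factor define
$$
h_1=\sum_{p=1}^4p\,e_{pp},\qquad h_2=\sum_{p=1}^4(e_{0p}+e_{p0}),\qquad
h_3=\sum_{p=1}^4(e_{0p}u_p+e_{p0}u_p^*).
$$
Their norms are $4,2,2$. Every $e_{pp}$ is a polynomial in $h_1$, and for $p\ge1$
$$
e_{0p}=e_{00}h_2e_{pp},\qquad e_{p0}=e_{pp}h_2e_{00},\qquad
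u_p=\sum_{q=0}^4e_{q0}h_3e_{p0}e_{0q}.
$$
So $u_p$ is a non-commutative polynomial in $h_1,h_2,h_3$, and this polynomial
does not depend on $u$ or $\iH$. Define $g_1,g_2,g_3$ in the same way from the
second factor $\bbbc^5$ and the family $v$. With the Pauli matrices of the qubits
$A$ and $C$ put
$$
X=1+\frac1{16}\sum_{k=1}^3\sigma_k^Ah_k,\qquad
Y=1+\frac1{16}\sum_{k=1}^3g_k\sigma_k^C .
$$
The spectra of $X$ and $Y$ lie in $[\frac12,\frac32]$. Among the commutators
$[h_k,g_l]$ only $[h_3,g_3]$ can be non-zero, and it is a sum of 64 terms, each
with $\|\cdot\|_\tau\le\eps$. Hence $\|[X,Y]\|_\tau\le\eps/4$.

Let $R=X^{1/2}$ and let $\rho$ be the state whose density with respect to $\tau$
is $D=RYR$. Denote by $\tau_A$ and $\tau_C$ the normalized partial traces. Since
$\tau_A(X)=1=\tau_C(Y)$, the densities of $\rho_{AB}$, $\rho_B$ and $\rho_{BC}$
are $X$, $1$ and $Y':=\tau_A(RYR)$. By (\ref{E:lip}),
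$$
\|[R,Y]\|_\tau\le\frac{\eps}{4\sqrt2},\qquad
\|[R,\log Y]\|_\tau\le\frac{\eps}{2\sqrt2}\,.
$$
In particular, $Y'-Y=\tau_A(R[Y,R])$ satisfies $\|Y'-Y\|_\tau\le\eps/4$.

The inequality (\ref{E:bs}) gives
$\tau(D(\log D-\log X))\le\tau(XY\log Y)=\tau(Y\log Y)$, and
$\tau(Y'\log Y')\ge\tau(Y'\log Y)$ by the positivity of relative entropy.
Therefore
\begin{align*}
I(A:C|B)&=\tau\big(D(\log D-\log X)\big)-\tau(Y'\log Y')
\le\tau\big((Y-Y')\log Y\big)\\
&=\tau(R^2Y\log Y)-\tau(RYR\log Y)
=\tfrac12\,\tau\big([R,Y]^*[R,\log Y]\big)\le\frac{\eps^2}{32}\,.
\end{align*}

Now let $\Lambda$ be optimal in (\ref{E:s}) and put
$\beta=2\sqrt{2s(\rho)}+\eps/2$. By (\ref{E:fvdg}) and the estimate of $Y'-Y$,
$$
\tau|\Lambda_1(X)-X|\le\beta,\qquad \tau|\Lambda_2(Y)-Y|\le\beta .
$$
Taking Pauli components on $A$ we get $\tau|\Lambda_1(1)-1|\le\beta$ and
$\tau|\Lambda_1(h_k)-h_k|\le16\beta$. Let $V:\iH_B\to\iK_1\otimes\iK_2$ be an
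isometric dilation of $\Lambda$, where $\iK_1=\iH_B$ is the first output and
$\iK_2$ consists of the second output and the environment. For $x\in B(\iH_B)$
put $d(x)=\|(x\otimes1)V-Vx\|_\tau$. Then
$$
d(h_k)^2=\tau\big(h_k^2\Lambda_1(1)\big)-2\tau\big(h_k\Lambda_1(h_k)\big)
+\tau(h_k^2)\le16\beta+128\beta .
$$
The seminorm $d$ satisfies $d(1)=0$ and $d(xy)\le\|x\|\,d(y)+d(x)\,\|y\|$; this
is a quantitative form of Choi's multiplicative domain \cite{Choi}. As $u_p$ is a
fixed polynomial in the $h_k$, we obtain $d(u_p)\le K\sqrt\beta$ with an absolute
constant $K$. The same argument applies to $v_p$ and the second output.

Finally we remove the factor $\bbbc^{25}$. Feed it with one half of a maximally
entangled vector and adjoin the other half to $\iK_2$. This turns $V$ into an
isometry defined on $\iH$ and does not change the norms $\|x'V-Vx\|_\tau$ for
$x\in B(\iH)$. Hence $\gamma(u,v)^2\le K^2\beta$. \qed

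The unitaries in the next proposition are those of Ioana \cite{Io1}, with minor
changes. It is shown in \cite{Io2} that his unitaries cannot be approximated by
compressions of commuting ones, and positive Hilbert--Schmidt operators obtained
from a dilation are used there as well. We need to know how the dimension grows
when the commutators decrease, so we give a complete proof.

\begin{prop}\label{P:unitaries}
There is an absolute constant $\kappa_2>0$ such that for every $n\ge2$ there are
families $u,v$ on a space of dimension $n4^n$ with $\eps(u,v)\le4/\sqrt n$ and
$\gamma(u,v)\ge\kappa_2$.
\end{prop}

We begin with a description of the numbers $\delta_j(x)$.

\begin{lemma}\label{L:xi}
For every isometry $V:\iH\to\iK_1\otimes\iK_2$ there are positive operators
$\xi_1$ on $\iH\otimes\iK_2$ and $\xi_2$ on $\iH\otimes\iK_1$ such that for all
unitaries $x$ on $\iH$
$$
\delta_j(x)\le\|[x,\xi_j]\|_2\le\sqrt2\,\delta_j(x)\qquad(j=1,2).
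$$
If $x$ and $z$ are anticommuting unitaries, then $\delta_1(x)+\delta_2(z)\ge1$.
\end{lemma}

{\it Proof:} Fix bases and regard the entries of $(\dim\iH)^{-1/2}V$ as the
matrix of an operator $\Psi:\iH\otimes\iK_2\to\iK_1$. Then $\|\Psi\|_2=1$ and
$\|x'V-Vx\|_\tau=\|x'\Psi-\Psi x\|_2$ for $x'$ acting on $\iK_1$. Let
$\xi_1=|\Psi|$. Since $|x'\Psi|=\xi_1$ and $|\Psi x|=x^*\xi_1x$, the second
inequality follows from (\ref{E:ay}). The first one holds because
$$
\delta_1(x)^2=2-2\|\Psi x\Psi^*\|_1=2-2\|\xi_1x\xi_1\|_1
\le2-2\Tr\xi_1x\xi_1x^*=\|[x,\xi_1]\|_2^2 .
$$
The case $j=2$ is symmetric.

Let $x'$ on $\iK_1$ and $z'$ on $\iK_2$ be optimal for $x$ and $z$. The operator
$x'z'V=z'x'V$ is within $\delta_1(x)+\delta_2(z)$ of both $Vxz$ and $Vzx=-Vxz$,
and the distance of these two is $2$. \qed

{\it Proof of Proposition \ref{P:unitaries}:} Let
$\iH=\iQ\otimes\iQ'\otimes\bbbc^n$, where $\iQ$ and $\iQ'$ consist of $n$ qubits
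each. Let $x_i$ and $z_i$ be the matrices $\sigma_1$ and $\sigma_3$ on the $i$th
qubit of $\iQ$, and let $S_i$ exchange the $i$th qubits of $\iQ$ and $\iQ'$. Put
$$
\Theta=\prod_{i=1}^n(\cos\alpha+\im\sin\alpha\,S_i),\qquad \sin\alpha=n^{-1/2}.
$$
Choose pairs of unitaries with the spectral gap (\ref{E:gap}), namely $u_1,u_2$
on $\iQ'$ and $v_1,v_2$ on $\bbbc^n$, and set
$$
u_3=\Theta u_1\Theta^*,\qquad u_4=\Theta u_2\Theta^*,\qquad
v_3=v_4=\sum_{i=1}^nz_i\otimes e_{ii}\,.
$$
The unitaries $v_1,v_2$ commute with every $u_p$, and $v_3$ commutes with
$u_1,u_2$. Since $\|\Theta^*v_3\Theta-v_3\|\le2\sin\alpha$, we have
$\eps(u,v)\le4/\sqrt n$.

Suppose that an isometry $V$ satisfies $\delta_1(u_p),\delta_2(v_p)\le\gamma$ for
all $p$. Take $\xi_1,\xi_2$ from Lemma \ref{L:xi} and put
$\lambda=\sqrt2\,\kappa\gamma$, where $\kappa\ge1$ is the constant in
(\ref{E:gap}). Let $E_0$ be the normalized partial trace over $\iQ'$, regarded as
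an orthogonal projection in the Hilbert--Schmidt space, and let
$E_1(\xi)=\Theta E_0(\Theta^*\xi\Theta)\Theta^*$. The spectral gap gives
$$
\|\xi_1-E_0\xi_1\|_2\le\lambda,\qquad\|\xi_1-E_1\xi_1\|_2\le\lambda,
$$
so $\zeta:=E_0\xi_1$ satisfies $\|\zeta-E_1\zeta\|_2\le2\lambda$.

Expand $\zeta$ in products of Pauli matrices on $\iQ$, and let $\zeta_m$ collect
the products which act non-trivially on exactly $m$ qubits. For a traceless $y$
on the $i$th qubit of $\iQ$,
$$
\Theta^*y\,\Theta=\cos^2\alpha\;y+\sin^2\alpha\;S_iyS_i
+\im\cos\alpha\sin\alpha\,[y,S_i],
$$
and $E_0$ annihilates the last two terms. Both $\Theta$ and $E_0$ are products
over $i$, hence $E_0(\Theta^*\zeta_m\Theta)=(1-\frac1n)^m\zeta_m$. It follows that
$$
4\lambda^2\ge\|\zeta\|_2^2-\|E_1\zeta\|_2^2
=\sum_{m=0}^n\Big(1-\big(1-\tfrac1n\big)^{2m}\Big)\|\zeta_m\|_2^2
\ge\sum_{m=0}^n\frac m{2n}\,\|\zeta_m\|_2^2 .
$$
In the last step we used that the coefficient is concave in $m$ and exceeds
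$\frac12$ at $m=n$. Furthermore,
$\sum_i\|[x_i,\zeta]\|_2^2\le4\sum_mm\|\zeta_m\|_2^2\le32n\lambda^2$. Therefore
\begin{equation}\label{E:x}
\frac1n\sum_i\delta_1(x_i)\le\frac1n\sum_i\|[x_i,\xi_1]\|_2
\le\sqrt{32}\,\lambda+2\lambda\le8\lambda .
\end{equation}

Let $\zeta'$ be the normalized partial trace of $\xi_2$ over $\bbbc^n$, tensored
with the identity. Then $\|\xi_2-\zeta'\|_2\le\lambda$ and
$$
\frac1n\sum_i\|[z_i,\zeta']\|_2^2=\|[v_3,\zeta']\|_2^2
\le(\sqrt2\,\gamma+2\lambda)^2\le9\lambda^2 .
$$
Consequently
\begin{equation}\label{E:z}
\frac1n\sum_i\delta_2(z_i)\le\frac1n\sum_i\|[z_i,\xi_2]\|_2\le5\lambda .
\end{equation}
As $x_i$ and $z_i$ anticommute, (\ref{E:x}), (\ref{E:z}) and Lemma \ref{L:xi}
give $13\lambda\ge1$. So $\kappa_2=1/(13\sqrt2\,\kappa)$ will do. \qed

{\it Remark.} Theorem \ref{T:upper} and Proposition \ref{P:state} show that
$\gamma(u,v)$ tends to $0$ whenever $\eps(u,v)^2\log(25\dim\iH)$ does. So a
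dimension exponential in $\eps(u,v)^{-2}$, as in Proposition \ref{P:unitaries},
is also necessary.

\section{Stability of the factorization}

We can now show that a small conditional mutual information alone does not allow
one to split $B$, even for the smallest outer systems.

\begin{thm}\label{T:lower}
There are constants $c>0$ and $n_0$ such that for every $n\ge n_0$ there is a
state $\rho_n$ with $d_A=d_C=2$ and
$$
I(A:C|B)\le\frac1n,\qquad S(B)\le\log d_B\le5n,\qquad s(\rho_n)\ge c .
$$
\end{thm}

{\it Proof:} Apply Proposition \ref{P:state} to the families of Proposition
\ref{P:unitaries}. We have $I(A:C|B)\le1/(2n)$, $\log(25n4^n)\le5n$ and
$$
\kappa_2^2\le\kappa_1\big(\sqrt{s(\rho_n)}+4/\sqrt n\,\big).
$$
For large $n$ this gives $s(\rho_n)\ge(\kappa_2^2/2\kappa_1)^2$. \qed

\begin{coro}
For $\delta<c/2$, none of the states $\rho_n$ is $\delta$-equivalent to a Markov
chain. In particular, there is no bound of the form (\ref{E:ilw}), and none is
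obtained by replacing $\log(d_Ad_C)$ with another function of $d_A$ and $d_C$.
\end{coro}

{\it Proof:} The first statement is a consequence of Lemma \ref{L:equiv}. It
implies that $\|\rho_n-\mu\|_1\ge c/2$ for every Markov chain $\mu$. This remains
true if $\iH_B$ is first embedded into a larger space, because an embedding is
inverted by a channel. Pinsker's inequality gives $\Delta(\rho_n)\ge c^2/8$,
whereas $I(A:C|B)\to0$. \qed

Theorems \ref{T:upper} and \ref{T:lower} meet at $I(A:C|B)\approx1/S(B)$. Below
this threshold the square root is the correct order too.

\begin{thm}\label{T:order}
There is a constant $c'>0$ such that for all $0<\eps\le1\le S$,
$$
c'\min\{1,\sqrt{\eps S}\}\ \le\
\sup\big\{s(\rho):\ I(A:C|B)\le\eps,\ S(B)\le S\big\}\ \le\
4\min\{1,\sqrt{\eps S}\}.
$$
The supremum is taken over all finite dimensional systems, and the lower bound
holds already for $d_A=d_C=3$.
\end{thm}

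{\it Proof:} The upper bound follows from Theorem \ref{T:upper} and $s\le2$. For
the lower bound we may decrease $\eps$ and assume that $\eps S\le1$. Put
$$
n=n_0\big\lceil\sqrt{S/\eps}\,\big\rceil,\qquad q=\frac{\sqrt{\eps S}}{40n_0}\,.
$$
Add a new basis vector $|{*}\rangle$ to each of the three spaces of $\rho_n$ and
let
$$
\rho=q\,\rho_n+(1-q)\,|{*}{*}{*}\rangle\langle{*}{*}{*}| .
$$
For this state $I(A:C|B)\le q/n\le\eps$ and
$S(B)\le5qn+\log2\le S/4+\log2\le S$.

Let $\Lambda$ be any channel in (\ref{E:s}). Both $\rho_{AB}$ and
$\Lambda_1(\rho_{AB})$ are block diagonal with respect to the new vector of $A$,
with weights $q$ and $1-q$. Hence
$$
1-F\big(\rho_{AB},\Lambda_1(\rho_{AB})\big)\ge
q\big[1-F\big((\rho_n)_{AB},\Lambda_1((\rho_n)_{AB})\big)\big],
$$
and similarly for $BC$. Now restrict the input of $\Lambda$ to the original space
of $B$, and follow each output by a channel which is the identity on that space
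and maps the new vector into it. This does not decrease the fidelities on the
right, and it produces a channel admissible for $\rho_n$. Therefore
$s(\rho)\ge q\,s(\rho_n)\ge qc$. \qed

{\it Remark.} The upper bound concerns splitting only. We do not claim that a
state with small $I(A:C|B)\,S(B)$ is nearly equivalent to an exact Markov chain.
What the results say about this stronger property is that no threshold of larger
order than $1/S(B)$ can guarantee it.

\section{Appendix}

\subsection*{Fidelity and recovery}
The following facts can be found in \cite{Wat}. Fidelity does not decrease under
channels, and for density matrices
\begin{equation}\label{E:fvdg}
1-F(\rho,\omega)\le\tfrac12\|\rho-\omega\|_1\le\sqrt{2\,(1-F(\rho,\omega))}\,.
\end{equation}
Uhlmann's theorem implies that for any matrices $X_j,Y_j$
\begin{equation}\label{E:uhl}
\Big|\sum_j\Tr Y_j^*X_j\Big|\le F\Big(\sum_jX_jX_j^*,\sum_jY_jY_j^*\Big).
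\end{equation}
The theorem of Fawzi and Renner \cite{FR} states that for every state $\omega$ of
$ALM$ there is a channel $\iR$ from $L$ to $LM$ with
$F(\omega,\iR(\omega_{AL}))\ge\exp(-\frac12I(A:M|L))$.

\subsection*{Matrix inequalities}
If $X$ is self-adjoint and $\varphi$ has Lipschitz constant $\ell$ on its
spectrum, then comparison of entries in an eigenbasis of $X$ gives
\begin{equation}\label{E:lip}
\|[\varphi(X),Z]\|_2\le\ell\,\|[X,Z]\|_2 .
\end{equation}
Hiai and Petz \cite{HP} proved that the relative entropy is dominated by that of
Belavkin and Staszewski: for invertible densities $D,X$ and
$Z=X^{-1/2}DX^{-1/2}$,
\begin{equation}\label{E:bs}
\tau\big(D(\log D-\log X)\big)\le\tau(XZ\log Z).
\end{equation}
With $|X|=(X^*X)^{1/2}$, the inequality of Araki and Yamagami \cite{AY} is
\begin{equation}\label{E:ay}
\big\||X|-|Y|\big\|_2\le\sqrt2\,\|X-Y\|_2 .
\end{equation}
It extends to rectangular matrices by adding zero rows or columns.

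\subsection*{Spectral gap}
There is an absolute constant $\kappa\ge1$ such that in every dimension $d$ one
can find unitaries $w_1,w_2$ with
\begin{equation}\label{E:gap}
\|\xi-E(\xi)\|_2\le\kappa\,\max\big\{\|[w_1,\xi]\|_2,\ \|[w_2,\xi]\|_2\big\}
\end{equation}
for all $\iK$ and all $\xi\in M_d(\bbbc)\otimes B(\iK)$. Here
$E(\xi)=1\otimes(\tau\otimes{\rm id})(\xi)$. For $\iK=\bbbc$ this is a
consequence of Hastings' theorem on quantum expanders \cite{Has}, recorded in
\cite{Io1}. The general case follows, at the cost of a factor $\sqrt2$ in
$\kappa$, by squaring the inequality and summing over the matrix entries in $\iK$.

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm,
Commun. Math. Phys. {\bf 81} (1981), 89--96.

\bibitem{Choi} M.-D. Choi, A Schwarz inequality for positive linear maps on
C*-algebras, Illinois J. Math. {\bf 18} (1974), 565--574.

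\bibitem{CSW} M. Christandl, N. Schuch and A. Winter, Entanglement of the
antisymmetric state, Commun. Math. Phys. {\bf 311} (2012), 397--422.

\bibitem{FR} O. Fawzi and R. Renner, Quantum conditional mutual information and
approximate Markov chains, Commun. Math. Phys. {\bf 340} (2015), 575--611.

\bibitem{Has} M. B. Hastings, Random unitaries give quantum expanders, Phys. Rev.
A {\bf 76} (2007), 032315.

\bibitem{HJPW} P. Hayden, R. Jozsa, D. Petz and A. Winter, Structure of states
which satisfy strong subadditivity of quantum entropy with equality, Commun.
Math. Phys. {\bf 246} (2004), 359--374.

\bibitem{HP} F. Hiai and D. Petz, The proper formula for relative entropy and its
asymptotics in quantum probability, Commun. Math. Phys. {\bf 143} (1991),
99--114.

\bibitem{ILW} B. Ibinson, N. Linden and A. Winter, Robustness of quantum Markov
chains, Commun. Math. Phys. {\bf 277} (2008), 289--304.

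\bibitem{Io1} A. Ioana, Almost commuting matrices and stability for product
groups, arXiv:2108.09589.

\bibitem{Io2} A. Ioana, Failure of the local lifting property for
$C^*(\mathbb F_2\times\mathbb F_2)$, arXiv:2611.36797.

\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter,
Universal recovery maps and approximate sufficiency of quantum relative entropy,
Ann. Henri Poincar\'e {\bf 19} (2018), 2955--2978.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete
groups: boundary and entropy, Ann. Probab. {\bf 11} (1983), 457--490.

\bibitem{Kit} A. Kitaev, Almost-idempotent quantum channels and approximate
C*-algebras, arXiv:2405.02434.

\bibitem{LW} K. Li and A. Winter, Squashed entanglement, $k$-extendibility,
quantum Markov chains, and recovery maps, arXiv:1410.4184.

\bibitem{LR} E. H. Lieb and M. B. Ruskai, Proof of the strong subadditivity of
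quantum-mechanical entropy, J. Math. Phys. {\bf 14} (1973), 1938--1941.

\bibitem{Ma} Ma Yicen, Failure of the local lifting property for the product of
two free groups, arXiv:2612.03988.

\bibitem{Petz} D. Petz, Sufficiency of channels over von Neumann algebras, Quart.
J. Math. Oxford {\bf 39} (1988), 97--108.

\bibitem{Roy} J. Roydor, $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local
lifting property, arXiv:2611.31147.

\bibitem{SBD} R. Salzmann, B. Bergh and N. Datta, Robustness of fixed points of
quantum channels and application to approximate quantum Markov chains,
arXiv:2405.01532.

\bibitem{Wat} J. Watrous, {\it The Theory of Quantum Information}, Cambridge
University Press, 2018.

\bibitem{Wil} M. M. Wilde, Recoverability in quantum information theory, Proc. R.
Soc. A {\bf 471} (2015), 20150338.

\end{thebibliography}
\end{document}
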